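\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\defemph}[1]{\textbf{\textsl{#1}}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\PosSLP}{\mathrm{PosSLP}}

\begin{document}

\title{A Complexity Threshold for Positivity of\\
Low-Order Linear Recurrence Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{Positivity Problem} asks whether every term of a given integer
linear recurrence sequence (LRS) is non-negative. Ouaknine and Worrell
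decided it at order $5$ or less by a non-deterministic search through
exponentially many terms, which gives the bound $\mathrm{coNP}^{\PosSLP}$.
We eliminate the search: a deterministic polynomial-time algorithm either
refutes positivity or lists polynomially many indices outside which no term
is negative. Positivity at order $5$ or less therefore lies in
$\mathrm{P}^{\PosSLP}$, and we show that it lies in $\mathrm{P}$ when the
coefficients of the recurrence are written in unary. We also prove that
Positivity is coNP-hard at order $6$, even for simple LRS with a single
dominant root. The same reduction shows that our algorithm has no
counterpart at order $6$ unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

An integer \defemph{linear recurrence sequence (LRS)} of \defemph{order} $k$
is a sequence $\uu=\langle u_n\rangle_{n=0}^\infty$ of integers satisfying
\begin{equation}\label{rec}
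u_{n+k}=a_1u_{n+k-1}+\dots+a_ku_n \qquad (n\ge 0)
\end{equation}
for some integers $a_1,\dots,a_k$ with $a_k\neq 0$. It is specified by the
tuple $(a_1,\dots,a_k,u_0,\dots,u_{k-1})$, written in binary, whose length we
denote by $\|\uu\|$. We call $\uu$ \defemph{positive} if $u_n\ge0$ for all
$n$, and \defemph{ultimately positive} if this holds for all large $n$. The
\defemph{Positivity Problem} is to decide whether a given LRS is positive.

Positivity arises in the analysis of linear loops, Markov chains and linear
dynamical systems. It is at least as hard as the \emph{Skolem Problem}, which
asks whether an LRS has a zero term, and neither problem is known to be
decidable in general. See~\cite{Survey} for a recent survey.

Decidability was proved at order $2$ in~\cite{HHH06} and at order $3$
in~\cite{LT09}. Ouaknine and Worrell~\cite{OW14a} reached order $5$, and
showed that a decision procedure at order $6$ would settle open questions in
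Diophantine approximation. For \emph{simple} LRS, those without repeated
characteristic roots, they went on to order $9$~\cite{OW14b}. Both procedures
compute an exponentially large threshold beyond which no term is negative,
guess an index below it, and test the sign of the corresponding term. The
last step is an instance of $\PosSLP$, the problem of deciding whether an
arithmetic circuit over $\{+,-,\times\}$ evaluates to a positive integer.
The outcome is a bound of $\mathrm{coNP}^{\PosSLP}$, which they state as
$\mathrm{coNP}^{\mathrm{PP}^{\mathrm{PP}^{\mathrm{PP}}}}$ using~\cite{ABKM09}.
Meiburg~\cite{Mei26} has recently lowered the cost of the oracle, proving
\begin{equation}\label{meiburg}
\PosSLP\in\mathrm{BPP}^{\mathrm{PP}}\cap\mathrm{P}^{\mathrm{NP}^{\mathrm{PP}}}.
\end{equation}
As far as we know, the guessing step has remained.

When the order is part of the input, Positivity is hard for coNP (a
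consequence of~\cite{BP02}) and for the universal theory of the
reals~\cite{OW14c}. We know of no such lower bound at any fixed order; finding
one was posed as an open problem in~\cite{OW14b}. For the Skolem Problem the
situation is better understood. Bacik, Ouaknine and Worrell~\cite{BOW26} use
$p$-adic analysis to isolate, at \emph{every} fixed order, polynomially many
candidates for the zeros below a given bound. This places the Skolem Problem
at order $4$ in coRP, and it raises the question of whether negative terms
can be isolated in the same way.

We determine the orders at which they can be, assuming
$\mathrm{P}\neq\mathrm{NP}$. Call a finite set $W\subseteq\mathbb{N}$ a
\defemph{test set} for $\uu$ if $u_n\ge0$ for every $n\notin W$. We prove the
following.
\begin{itemize}
\item At order $5$ or less, one can in deterministic polynomial time either
refute positivity or compute a test set. Positivity at these orders is
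therefore in $\mathrm{P}^{\PosSLP}$, and by~\eqref{meiburg} in
$\mathrm{BPP}^{\mathrm{PP}}$.
\item At order $5$ or less, Positivity is in $\mathrm{P}$ if
$a_1,\dots,a_k$ are written in unary and the initial values in binary.
\item At order $6$, Positivity is coNP-hard, even for simple LRS with a
single dominant root. The first result fails at order $6$ unless
$\mathrm{P}=\mathrm{NP}$.
\end{itemize}
We do not obtain membership in $\mathrm{P}$ for fully binary input.
Section~\ref{conclusion} explains the obstacle.

The upper bound treats the search for a negative term as a non-convex integer
program in at most three variables. It follows Lenstra's scheme~\cite{Len83}
of either finding a lattice point or branching on a few hyperplanes. For
polynomials in two variables, such programs are tractable in degree
three~\cite{DHWZ16} and NP-hard in degree four~\cite{DHKW06}. The hardness
comes from squaring the quadratic equation of Manders and
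Adleman~\cite{MA78}, and our lower bound transplants that idea to LRS. The
boundary between orders $5$ and $6$ has a geometric explanation: a non-zero
analytic function that vanishes doubly along a curved arc has six linearly
independent partial derivatives. Section~\ref{tools} contains this
observation and the other tools we need, Section~\ref{upper} the algorithm,
and Section~\ref{hardness} the lower bound.

\section{Linear Recurrence Sequences}\label{lrs}

The facts in this section are standard; see~\cite{EPSW03,OW14a}. An LRS with
rational coefficients and initial values, of common denominator $\ell>0$, is
turned into an integer LRS with the same signs by multiplying its $n$th term
by $\ell^{n+1}$.

Let $\uu$ be a non-zero integer LRS of order at most $5$. Its recurrence of
least order can be computed in polynomial time, and by the
\defemph{characteristic roots} of $\uu$ we mean the roots $\gamma$ of the
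characteristic polynomial of that recurrence. Writing $m_\gamma$ for their
multiplicities, we have
\begin{equation}\label{exppoly}
u_n=\sum_\gamma C_\gamma(n)\gamma^n,\qquad \deg C_\gamma=m_\gamma-1,\qquad
\sum_\gamma m_\gamma\le5 .
\end{equation}
The roots and the coefficients of the $C_\gamma$ are algebraic numbers of
bounded degree, computable in polynomial time. Roots of maximum modulus are
\defemph{dominant}. We denote this modulus by $\rho$ and put
$v_n=u_n/\rho^n$.

An LRS is \defemph{non-degenerate} if no quotient of two distinct
characteristic roots is a root of unity. We call it \defemph{reduced} if, in
addition, it is non-zero and has no negative real root. At order $5$ or less,
quotients of roots have degree at most $20$. Let $M$ be twice the least
common multiple of the orders of all roots of unity of degree at most $20$.
Then each of the subsequences $\langle u_{Mn+r}\rangle_{n=0}^\infty$, for
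$0\le r<M$, is zero or reduced. Since $M$ is an absolute constant, it is
enough to treat reduced LRS.

We use the following results of Ouaknine and Worrell.

\begin{theorem}[{\cite[Section 4]{OW14a}}]\label{OW}
For non-zero, non-degenerate integer LRS $\uu$ of order at most $5$, ultimate
positivity is decidable in polynomial time. If $\uu$ is ultimately positive,
then:
\begin{enumerate}
\item $u_n\ge0$ for all $n>N$, for some $N=2^{\|\uu\|^{O(1)}}$ computable in
polynomial time;
\item $\rho$ is a characteristic root;
\item if $\uu$ has five distinct dominant roots, then $\uu$ is positive.
\end{enumerate}
\end{theorem}

Finally, $u_n$ can be read off from the $n$th power of the companion matrix
of~\eqref{rec}. Repeated squaring thus gives an arithmetic circuit for $u_n$
of size polynomial in $\|\uu\|+\log n$.

\section{Mathematical Tools}\label{tools}

All algebraic numbers that arise from~\eqref{exppoly} have bounded degree. We
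write $\|\alpha\|$ for the size of the usual representation of $\alpha$ by its
minimal polynomial and an isolating disc. Arithmetic on such numbers takes
polynomial time. We shall often use \emph{root separation}: distinct algebraic
numbers of bounded degree and height at most $A\ge2$ differ by at least
$A^{-O(1)}$.

Baker and W\"ustholz~\cite{BW93} proved that a non-zero linear form
$\Xi=\sum_{j=1}^m b_j\log\alpha_j$, with integers $b_j$ and principal
logarithms of algebraic numbers $\alpha_j\neq0,1$, satisfies
$\log|\Xi|>-c\,\log A_1\cdots\log A_m\log B$. Here $A_j\ge e$ bounds the
height of $\alpha_j$, $B\ge e$ bounds the $|b_j|$, and $c$ depends only on $m$
and the degrees. We need the following well-known consequence.

\begin{proposition}\label{baker}
Let $\lambda,\beta$ be algebraic numbers of bounded degree with
$|\lambda|=1$, and let $n\ge1$. If $\lambda^n\neq\beta$, then
$|\lambda^n-\beta|\ge 2^{-(\|\lambda\|+\|\beta\|+\log n)^{O(1)}}$.
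\end{proposition}

\begin{proof}
If $|\beta|\ne1$, apply root separation to $|\beta|$ and $1$. Otherwise
$|\lambda^n-\beta|\ge\frac2\pi|\Xi|$, where
$\Xi=n\log\lambda-\log\beta-2j\log(-1)\ne0$ for a suitable integer
$j=O(n)$.
\end{proof}

Next we recall the algorithms of real algebraic geometry. Polynomials have
rational coefficients and are written densely.

\begin{theorem}[\cite{Col75,Ren92,BPR06}]\label{cad}
For a bounded number of variables, quantifier elimination over the reals
takes polynomial time. In particular, a subset of $\R$ defined by such a
formula can be written in polynomial time as a union of points and open
intervals. A cylindrical decomposition of $\R^2$ adapted to a given family of
polynomials, with a defining formula for each cell, can also be computed in
polynomial time.
\end{theorem}

We now turn to the geometry of numbers in dimension $d\le3$. The
\defemph{lattice width} of a convex body $K\subseteq\R^d$ is
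\[
\wid(K)=\min_{c\in\Z^d\setminus\{0\}}\ \max_{p,p'\in K}c\cdot(p-p').
\]
For a parallelepiped $\Pi=p_0+A[0,1]^d$, this is the minimum of
$\|A^Tc\|_1$. If $\Pi$ is rational, a minimising $c$ can therefore be found in
polynomial time by basis reduction~\cite{LLL82}, and the points of
$\Pi\cap\Z^d$ lie on at most $\wid(\Pi)+1$ hyperplanes $c\cdot p=t$ with
$t\in\Z$. For $d=2$, Minkowski's theorem gives
\begin{equation}\label{mink}
\wid(\Pi)^2\le 2\operatorname{area}(\Pi).
\end{equation}
Khinchin's flatness theorem~\cite[Chapter VII]{Bar02} provides an absolute
constant $\Phi\ge1$ such that every convex body with $\wid(K)>\Phi$ meets
$\Z^d$. By a \defemph{progression} we mean five points
$p,p+h,\dots,p+4h$ with $p,h\in\Z^d$ and $h\ne0$.

\begin{lemma}\label{flat}
If $\beta>0$ and $\wid(\Pi)>8\Phi/\beta$, then every translate of $\beta\Pi$
contains a progression.
\end{lemma}

\begin{proof}
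By the flatness theorem, such a translate meets every coset of $8\Z^d$. Choose
in it $p\in8\Z^d$ and $p'\in(4,0,\dots,0)+8\Z^d$, and put $h=(p'-p)/4$.
\end{proof}

Our last tool is the one that distinguishes order $5$ from order $6$. Call
$f:\R^d\to\R$ a \defemph{short exponential polynomial} if
\[
f(p)=\sum_i C_i(\nu(p))\,e^{\ell_i(p)},\qquad \sum_i(1+\deg C_i)\le5,
\]
where $\nu$ is affine, the $C_i$ are univariate complex polynomials, and the
\defemph{exponents} $\ell_i$ are complex linear forms. This class is closed
under affine substitutions. The partial derivatives of $f$ of all orders,
including $f$ itself, lie in the span of the functions $\nu^je^{\ell_i}$ with
$j\le\deg C_i$, so any six of them are linearly dependent. Moreover, for every
vector $h$,
\begin{equation}\label{ode}
\prod_i\bigl(\partial_h-\ell_i(h)\bigr)^{1+\deg C_i}f=0 .
\end{equation}
Let $T$ be the triangle with vertices $(0,0)$, $(1,0)$ and
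$(\frac12,\frac1{16})$.

\begin{lemma}[No curved valleys]\label{valley}
There is an absolute rational constant $\varepsilon\in(0,\frac1{16}]$ such
that no pair $(f,\tau)$ satisfies all of the following:
\begin{enumerate}
\item $f$ is a short exponential polynomial on $\R^2$, the coefficients of its
exponents have modulus at most $128$, and $\max_T|f|=1$;
\item $\tau\in C^2[0,1]$, $\tau(0)=\tau(1)=0$, and $-1\le\tau''\le-\frac12$;
\item for each $x\in[0,1]$ we have $|f(x,\tau(x))|\le\varepsilon$, and
$|f_y(x,y)|\le\varepsilon$ for some $y$ with $|y-\tau(x)|\le\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that such pairs $(f_j,\tau_j)$ exist for a sequence
$\varepsilon_j\to0$. By~\eqref{ode}, each $f_j$ satisfies a monic linear
differential equation of order $5$ in $x$, and another in $y$, whose
coefficients are constant and bounded uniformly in $j$. Hence
\[
f_j(x,y)=t_j\sum_{0\le a,b<5}c_{j,a,b}\,\phi_{j,a}(x)\,\psi_{j,b}(y),
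\]
where $\phi_{j,a}$ and $\psi_{j,b}$ are the fundamental solutions at $0$ of
these equations, $t_j>0$, and $\max_{a,b}|c_{j,a,b}|=1$. Pass to a subsequence
along which the coefficients of the equations and the $c_{j,a,b}$ converge.
Then $f_j/t_j$ converges locally uniformly, with all its derivatives, to a
non-zero analytic function. That function does not vanish identically on $T$,
so $t_j$ has a finite positive limit. Thus $f_j$ converges in the same sense
to a non-zero analytic function $f$. Any six partial derivatives of $f$ are
linearly dependent, as one sees by taking limits of linear relations of norm
one.

By the Arzel\`a--Ascoli theorem we may also assume that $\tau_j\to\tau$ in
$C^1[0,1]$. The derivative $\tau'$ is strictly decreasing, and $f=f_y=0$ on
the graph $\Gamma$ of $\tau$. Since $f$ is analytic and non-zero, there is a
least $m\ge2$ such that $\partial_y^mf$ is not identically zero on $\Gamma$.
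Put $F=\partial_y^{m-2}f$. Then $F=F_y=0$ on $\Gamma$, while $F_{yy}\ne0$ on
some subarc $\Gamma'$. Differentiating along $\Gamma$ gives
\[
F_x=0,\qquad F_{xy}=-\tau'F_{yy},\qquad F_{xx}=(\tau')^2F_{yy}
\qquad\text{on }\Gamma .
\]
Now suppose that
$c_0F+c_1F_x+c_2F_y+c_3F_{xx}+c_4F_{xy}+c_5F_{yy}=0$ identically. On $\Gamma'$
this reads $c_3(\tau')^2-c_4\tau'+c_5=0$. As $\tau'$ takes infinitely many
values there, $c_3=c_4=c_5=0$. Differentiating the remaining relation in $y$
and restricting to $\Gamma'$ gives $c_2-c_1\tau'=0$. So $c_1=c_2=0$, and then
$c_0=0$. We have found six linearly independent partial derivatives of $f$, a
contradiction.
\end{proof}

From now on $\varepsilon$ denotes this constant.

\section{Test Sets and Complexity}\label{upper}

This section proves our upper bounds.

\begin{theorem}\label{main}
There is a deterministic polynomial-time algorithm that, given an integer LRS
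$\uu$ of order at most $5$, either correctly reports that $\uu$ is not
positive or outputs a test set for $\uu$.
\end{theorem}

The test set is output as a list of integers in binary. Each of them requires
one query to $\PosSLP$, and both classes in~\eqref{meiburg} are closed under
polynomial-time Turing reductions. This gives:

\begin{corollary}\label{classes}
Positivity for integer LRS of order at most $5$ is in $\mathrm{P}^{\PosSLP}$,
with non-adaptive queries. Hence it is in
$\mathrm{BPP}^{\mathrm{PP}}\cap\mathrm{P}^{\mathrm{NP}^{\mathrm{PP}}}$.
\end{corollary}

\begin{theorem}\label{unary}
Positivity for integer LRS of order at most $5$ is decidable in time
polynomial in $\|\uu\|+\max_i|a_i|$.
\end{theorem}

To prove Theorem~\ref{main}, split $\uu$ into reduced subsequences and apply
Theorem~\ref{OW} to each. If one of them is not ultimately positive, we are
done. Otherwise each has a threshold $N$, and it suffices to establish the
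following bounded statement.

\begin{proposition}\label{bounded}
Given a reduced LRS $\uu$ of order at most $5$ and $N\ge2$ in binary, one can
in polynomial time either correctly report that $u_n<0$ for some $n\le N$, or
list a set of indices that contains every such $n$.
\end{proposition}

Throughout, $\poly$ stands for a quantity bounded by
$(\|\uu\|+\log N)^{O(1)}$.

\medskip
\noindent\textbf{High-Level Synopsis.}
We attach to an index $n$ one further integer for each pair of non-real roots,
counting the full turns made by the $n$th power of the root. Then $v_n$
becomes the value of a short exponential polynomial at a lattice point in
dimension at most three. We approximate this function by a polynomial, and
cover the region where it is negative or very small by polynomially many
parallelepipeds.

If one of the parallelepipeds has small lattice width, we cut it into a few
slices and continue in lower dimension. If it has large width, we show that
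the region contains a progression. Baker's theorem forbids five terms in
arithmetic progression from all being very small, so one of them is negative.
The delicate case is that of a thin curved strip in the plane, whose convex
hull can be rich in lattice points while the strip itself contains none.
Lemma~\ref{valley} shows that this case does not occur.

\medskip
We begin with the statement about five terms.

\begin{lemma}\label{five}
One can compute a rational $\delta=2^{-\poly}$ such that
$\max_{0\le j\le4}|v_{n+jq}|\ge\delta$ whenever $n\ge0$ and $1\le q\le N$.
\end{lemma}

\begin{proof}
Put $\lambda_\gamma=\gamma/\rho$. Fix a dominant root $\gamma_1$, and write
$\lambda=\lambda_{\gamma_1}$, $m=m_{\gamma_1}$, and $c$ for the leading
coefficient of $C_{\gamma_1}$. Let $E$ be the shift $n\mapsto n+q$. The
operator
\[
(E-\lambda^q)^{m-1}\prod_{\gamma\ne\gamma_1}(E-\lambda_\gamma^q)^{m_\gamma}
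\]
has degree at most $4$, and the moduli of its coefficients sum to at most
$16$. It maps $v_n$ to
\[
c\,(m-1)!\,q^{m-1}\lambda^{n+(m-1)q}
\prod_{\gamma\ne\gamma_1}(\lambda^q-\lambda_\gamma^q)^{m_\gamma}.
\]
We have $|\lambda|=1$ and $|c|\ge2^{-\poly}$. If $\gamma$ is not dominant,
then $|\lambda^q-\lambda_\gamma^q|\ge1-|\lambda_\gamma|\ge2^{-\poly}$ by root
separation. If $\gamma$ is dominant, then
$|\lambda^q-\lambda_\gamma^q|=|(\gamma/\gamma_1)^q-1|\ge2^{-\poly}$ by
non-degeneracy and Proposition~\ref{baker}.
\end{proof}

Set $\eta=\varepsilon\delta/32$. A \defemph{patch} of dimension $d$ consists of
a rational polytope $D\subseteq\R^d$, an affine function $\nu$ with integer
coefficients, a short exponential polynomial $f$, and a polynomial $g$ with
rational coefficients, such that:
\begin{itemize}
\item[(P1)] for every $p\in D\cap\Z^d$ we have $0\le\nu(p)\le N$ and
$|f(p)-v_{\nu(p)}|\le\eta$, and $\nu$ is not constant on any progression in
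$D$;
\item[(P2)] $|\ell(h)|\le8$ for every exponent $\ell$ of $f$ and every
$h\in D-D$;
\item[(P3)] $|f-g|\le\eta$ and $|\partial_h(f-g)|\le\eta$ on $D$, for every
$h\in D-D$.
\end{itemize}
The algorithm stores $D$, $\nu$ and $g$; the function $f$ serves the analysis.
A lattice point $p\in D$ is \defemph{bad} if $v_{\nu(p)}<0$. To
\defemph{settle} a patch is either to report correctly that $u_n<0$ for some
$n\le N$, or to list a set of indices containing $\nu(p)$ for every bad $p$.
Lemma~\ref{five} and the definition give three facts.
\begin{itemize}
\item[(F1)] At a bad point, $f<\eta$ and $g<2\eta$.
\item[(F2)] On every progression in $D$ we have
$\max|f|\ge\delta-\eta\ge\delta/2$.
\item[(F3)] If $f<4\eta$ on a progression in $D$, then $u_n<0$ for some
$n\le N$. Indeed, the five corresponding terms $v_n$ are below $5\eta<\delta$,
and one of them has modulus at least $\delta$.
\end{itemize}

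If a rational hyperplane contains lattice points, we can compute in polynomial
time an integer affine bijection from $\Z^{d-1}$ onto them. Pulling a patch
back along this map preserves (P1)--(P3). We call the resulting patch of
dimension $d-1$ a \defemph{slice}.

\begin{lemma}\label{cover}
One can compute in polynomial time a family of patches of dimension at most
$3$ such that every $n\in\{0,\dots,N\}$ equals $\nu(p)$ for a lattice point
$p$ of one of them. Each patch of dimension $3$ has coordinates
$(x,z_1,z_2)$ and the form
\begin{equation}\label{3d}
\begin{gathered}
D=\{x\in I,\ |y_1|\le\tfrac12,\ |y_2|\le\tfrac12\},\qquad
y_j=t_jx+\varphi_j-z_j,\qquad \nu=x,\\
f=\alpha_0(x)-\alpha_1(x)\cos2\pi y_1-\alpha_2(x)\cos2\pi y_2 .
\end{gathered}
\end{equation}
Here $I$ is an interval, $t_j,\varphi_j\in\Q$, and we can compute positive
rationals $A_1,A_2$ with $A_j/4\le\alpha_j\le A_j$ on $I$ for $j=1,2$.
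\end{lemma}

\begin{proof}
By~\eqref{exppoly}, $v_n$ is a sum of at most five terms
\[
\operatorname{Re}\bigl(C(n)\,e^{-\xi n+2\pi i(tn+\varphi)}\bigr),\qquad \xi\ge0,
\]
one for each positive root, with $t=\varphi=0$, and one for each conjugate
pair. For a pair of simple roots, choose $\varphi$ so that $C$ is a negative
constant; for a repeated pair take $\varphi=0$. Replace $\xi,t,\varphi$ by
rational approximations with $\poly$ bits, keeping $\xi\ge0$, so that each term
changes by at most $\eta/10$ for $0\le n\le N$.

Choose an integer $P=\poly$ with $|C(x)|e^{-P}\le\eta/10$ on $[0,N]$ for all
the terms. Cover $\{0,\dots,N\}$ by $\poly$ intervals $I$ with integer
endpoints such that, for each term, either $\xi x\ge P$ throughout $I$, or
$\lfloor\xi x\rfloor$ is constant and less than $P$ on $I$. On $I$, discard the
terms of the first kind. The total error so far is at most $\eta$.

Suppose that $r\le2$ conjugate pairs remain. Introduce variables
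$z_1,\dots,z_r$, replace $n$ by $x$, and in the $j$th pair replace
$t_jx+\varphi_j$ by $y_j=t_jx+\varphi_j-z_j$. This defines a short exponential
polynomial $f$ on $\R^{1+r}$, whose values at lattice points depend only on
$x$. Let $\nu=x$ and $D=\{x\in I,\ |y_j|\le\frac12\text{ for all }j\}$. Every
integer of $I$ lifts to a lattice point of $D$. For fixed $x$, each $z_j$
ranges over an interval of length $1$, so $x$ is not constant on any
progression in $D$. This proves (P1). Each exponent varies on $D$ by at most
$1+2\pi<8$, which proves (P2).

To obtain $g$, expand each exponential about a rational point of $D$. The
exponents vary by at most $8$, and the coefficients and the diameter of $D$
are at most $2^{\poly}$. Truncating at degree $\poly$ and rounding to $\poly$
bits therefore yields (P3).

If $r=2$, both pairs are simple, so $f$ has the form~\eqref{3d} with
$\alpha_j(x)=|C_j|e^{-\xi_jx}$ for $j=1,2$. On $I$, these two functions are at
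least $2^{-\poly}$ and vary by a factor of at most $e<4$. This gives $A_1$ and
$A_2$.
\end{proof}

It remains to settle these patches in polynomial time. We do so by increasing
dimension, reducing each case to polynomially many instances of the previous
one.

\subsection{Dimension One.}

By Theorem~\ref{cad}, we can write $\{x\in D:g(x)<2\eta\}$ as a union of
$\poly$ intervals. By (F1) these contain all bad points. If one of them
contains five integers, then $f<3\eta$ on a progression, and we report a
negative term by (F3). Otherwise we list $\nu(x)$ for the at most four
integers $x$ in each interval.

\subsection{Dimension Two.}

If $D$ has empty interior, a single slice suffices. Otherwise we settle the
slices along the edges of $D$. The remaining bad points lie in
\[
S=\{p\in\operatorname{int}D: g(p)<2\eta\}.
\]
Fix a power of two $\Lambda=2^{\poly}$ with $D\subseteq[-\Lambda,\Lambda]^2$.

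Compute a cylindrical decomposition adapted to $g-2\eta$ and to the edges of
$D$, and merge vertically adjacent cells of $S$. Outside $\poly$ vertical
lines, this writes $S$ as a union of $\poly$ \emph{bands}
\[
\{(x,y): x\in J,\ \tau(x)<y<\tau(x)+w(x)\}.
\]
Here $J$ is an open interval, and $\tau$ and $w>0$ are continuous
semi-algebraic functions. Each of the two boundary curves of a band lies
either on an edge of $D$ or in the zero set of $g-2\eta$. Vertical lines with
integer abscissa, here and below, are settled as slices.

For $0\le t\le16\Lambda$, let $\langle t\rangle$ be the least power of two that
is at least $\max(t,\Lambda^{-3})$. For $t>16\Lambda$, let
$\langle t\rangle=\infty$. This function takes $\poly$ values. A semi-algebraic
function is $C^2$ outside a finite set, and both that set and the second
derivative are definable with boundedly many variables. So by
Theorem~\ref{cad} we can divide $J$ into $\poly$ points and open intervals
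such that, on each interval, $\tau$ is $C^2$ and the values
\[
\kappa=\langle|\tau''|\rangle,\qquad\omega=\langle w\rangle
\]
are constant. An interval containing at most one integer contributes at most
one vertical line. Shrink every other interval to $[x_0,x_1]$, where $x_0$ and
$x_1$ are its least and greatest integers, and put
$L=x_1-x_0\in[1,2\Lambda]$.

Fix one of the resulting bands $\mathcal B$. We have $w\le2\Lambda$, so
$\omega$ is finite. The second difference
$\tau(x_0)-2\tau(\frac{x_0+x_1}2)+\tau(x_1)$ has modulus at most $4\Lambda$ and
equals $\tau''(x)L^2/4$ for some $x\in[x_0,x_1]$, so $\kappa$ is finite too.
Put
\[
H=\max(\kappa L^2,\omega).
\]
Let $\chi$ be the affine function that agrees with $\tau$ at $x_0$ and $x_1$.
Then $|\tau-\chi|\le H/8$ on $[x_0,x_1]$. Compute a rational affine function
$\tilde\chi$ within $H/2$ of $\chi$ on this interval. The band $\mathcal B$ is
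contained in the rational parallelogram
\[
\Pi=\{(x,y):x_0\le x\le x_1,\ |y-\tilde\chi(x)|\le2H\}.
\]

\begin{lemma}\label{band}
If $\wid(\Pi)>384\,\Phi/\varepsilon$, then $\mathcal B$ contains a progression.
\end{lemma}

\begin{proof}
The area of $\Pi$ is $4HL\le8H\Lambda$, so \eqref{mink} and the hypothesis give
\begin{equation}\label{Hbig}
\varepsilon H>4/\Lambda\ge\Lambda^{-3}L^2\ge\Lambda^{-3}.
\end{equation}
Introduce the coordinates $X=(x-x_0)/L$ and $Y=(y-\chi(x))/H$, and let
$\bar\tau$ and $\bar w$ describe $\mathcal B$ in these coordinates. Then
$\bar\tau(0)=\bar\tau(1)=0$ and $|\bar\tau''|\le1$, whence $|\bar\tau'|\le1$.
Also $\Pi\subseteq[0,1]\times[-3,3]$. Hence an axis-parallel square of side
$\varepsilon/8$ in the new coordinates contains a translate of
$(\varepsilon/48)\Pi$. By Lemma~\ref{flat}, \emph{every such square contains a
progression} of the original lattice.

Suppose first that $\omega\ge\varepsilon H$. Then $\omega>\Lambda^{-3}$
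by~\eqref{Hbig}, so $w>\omega/2$ and $\bar w>\varepsilon/2$. Put
$\beta=\varepsilon/8$. For $0\le X\le\beta$ we have $|\bar\tau(X)|\le\beta$, so
$\mathcal B$ contains the square $[0,\beta]\times[2\beta,3\beta]$, and with it a
progression.

Suppose now that $\omega<\varepsilon H$. We derive a contradiction. In this
case $H=\kappa L^2$, and $\kappa>\Lambda^{-3}$ by~\eqref{Hbig}. Consequently
\[
\tfrac12<|\bar\tau''|\le1\quad\text{and}\quad 0<\bar w<\varepsilon
\qquad\text{on }[0,1].
\]
The second difference of $\bar\tau$ at $0,\frac12,1$ has modulus greater than
$\frac18$, and that of $\bar w$ has modulus less than
$2\varepsilon\le\frac18$. So neither boundary curve of $\mathcal B$ is
straight, and $g=2\eta$ on both. By Rolle's theorem, every vertical
cross-section of $\mathcal B$ contains a zero of $g_Y$.

Replacing $Y$ by $-Y$ if necessary, assume that $\bar\tau$ is concave. Then
$\bar\tau(\frac12)>\frac1{16}$, so the triangle $T$ lies in the convex hull of
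the graph of $\bar\tau$, and hence in $D$. Since $T$ contains a square of side
$\frac1{32}\ge\varepsilon/8$, it contains a progression. By (F2),
$\mu=\max_T|f|\ge\delta/2$.

The vectors $(1,0)$ and $(0,\frac1{16})$ belong to $T-T\subseteq D-D$. By (P2),
the coefficients of the exponents of $f$ in the coordinates $X,Y$ have modulus
at most $128$. By (P3), $|f_Y-g_Y|\le16\eta$ on $D$. Thus $|f|\le3\eta$ on the
graph of $\bar\tau$, and $|f_Y|\le16\eta$ at the zeros of $g_Y$ found above,
which lie within vertical distance $\varepsilon$ of that graph. As
$16\eta/\mu\le\varepsilon$, the pair $(f/\mu,\bar\tau)$ contradicts
Lemma~\ref{valley}.
\end{proof}

We now compute $\wid(\Pi)$. If it exceeds $384\,\Phi/\varepsilon$, then
$\mathcal B\subseteq S$ contains a progression. On it $f<3\eta$, so we report a
negative term by (F3). Otherwise the lattice points of $\mathcal B$ lie on a
bounded number of lines, and we settle the corresponding slices.

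\subsection{Dimension Three.}

The patch has the form~\eqref{3d}. Put $s=\alpha_1+\alpha_2-\alpha_0$, so that
\[
f=\sum_{j=1}^2\alpha_j(x)(1-\cos2\pi y_j)-s(x).
\]
Let $G(x)$ be the restriction of $3\eta-g$ to the rational line $y_1=y_2=0$. It
is a polynomial, and $s+2\eta\le G\le s+4\eta$ on $I$ by (P3). By (F1), every
bad point satisfies
\begin{equation}\label{bad3}
0\le\sum_{j=1}^2\alpha_j(x)(1-\cos2\pi y_j)<s(x)+\eta\le G(x)-\eta .
\end{equation}
We may therefore ignore those $x$ with $G(x)\le\eta$. Since $G\le2^{\poly}$ on
$I$, Theorem~\ref{cad} lets us cover the remaining integers of $I$ by $\poly$
intervals $J\subseteq I$ with integer endpoints, on each of which
$\sigma/2<G\le\sigma$ for some power of two $\sigma$. If $J$ is a single
integer, we add it to the list.

Otherwise, for $j=1,2$, let $b_j'$ be the power of two with
$\sigma/A_j\le(b_j')^2<4\sigma/A_j$, and put $b_j=\min(b_j',\frac12)$. Consider
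the rational parallelepiped
\[
\Pi=\{x\in J,\ |y_1|\le b_1,\ |y_2|\le b_2\}\subseteq D .
\]
For $|y|\le\frac12$ we have $8y^2\le1-\cos2\pi y\le20y^2$. By~\eqref{bad3}, a
bad point with $x\in J$ satisfies $2A_jy_j^2\le\sigma$ for $j=1,2$, and so
belongs to $\Pi$. On the other hand, if $x\in J$ and $|y_j|\le b_j/20$ for
$j=1,2$, then
\[
\sum_{j=1}^2\alpha_j(x)(1-\cos2\pi y_j)\le\sum_{j=1}^2\frac{A_jb_j^2}{20}
\le\frac{2\sigma}5<G(x)\le s(x)+4\eta .
\]
Thus $f<4\eta$ on a translate of $\frac1{20}\Pi$ inside $D$. If
$\wid(\Pi)>160\,\Phi$, we report a negative term by Lemma~\ref{flat} and (F3).
Otherwise the lattice points of $\Pi$ lie on a bounded number of planes, and we
settle the corresponding slices.

The recursion has depth at most three. Each step takes polynomial time and
creates polynomially many patches of polynomial size. This proves
Proposition~\ref{bounded}, and with it Theorem~\ref{main}.\qed

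\subsection{Unary Coefficients.}

We prove Theorem~\ref{unary}. Using Baker's theorem to find the sign of a
single term is an idea from~\cite{GOW15}.

Put $A=2+\max_i|a_i|$. Passing to reduced subsequences replaces $A$ by
$A^{O(1)}$, so assume that $\uu$ is reduced. By Theorem~\ref{OW}, we may also
assume that $\uu$ is ultimately positive, that $\rho$ is a root, and that there
are one or three dominant roots. By Proposition~\ref{bounded}, it suffices to
determine the sign of $u_n$ for a given $n\le N$.

Group the terms of~\eqref{exppoly} by modulus:
\[
u_n=\sum_j\rho_j^n\,w_j(n),\qquad\rho=\rho_1>\rho_2>\cdots .
\]
We have $|w_j(n)|\le2^{\poly}$, and $\rho_{j+1}/\rho_j\le1-A^{-O(1)}$ by root
separation. If the $j$th group contains at most one conjugate pair, then
$w_j(n)=a+c\lambda^n+\bar c\bar\lambda^n$, where $|\lambda|=1$ and $a,c$ are
algebraic numbers of size $\poly$ that may depend on $n$. For $c\ne0$ this
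gives
\[
|w_j(n)|=|c|\,|\lambda^n-\beta_1|\,|\lambda^n-\beta_2|,
\]
where $\beta_1,\beta_2$ are the roots of $cz^2+az+\bar c$. By
Proposition~\ref{baker}, or by root separation if $c=0$, the number $w_j(n)$ is
either zero or at least $2^{-\poly}$ in modulus. Its sign can therefore be found
numerically in polynomial time.

A group with two conjugate pairs can only follow a simple dominant root, in
which case $w_1$ is a non-zero constant. So we can always find the first $j$,
if any, with $w_j(n)\ne0$, and then $|w_j(n)|\ge2^{-\poly}$. This group
determines the sign of $u_n$ once $n$ exceeds a polynomial in $A+\|\uu\|$. For
smaller $n$ we compute $u_n$ exactly.\qed

\section{Hardness at Order Six}\label{hardness}

Manders and Adleman~\cite{MA78} proved that it is NP-complete to decide, given
positive integers $a,b,c$ in binary, whether
\begin{equation}\label{MA}
ax^2+by=c
\end{equation}
has a solution in non-negative integers. We reduce this problem to the
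existence of a negative term.

\begin{theorem}\label{hard}
Positivity is coNP-hard for integer LRS of order $6$. This remains true for
sequences that are simple, non-degenerate, ultimately positive, and have a
single dominant root.
\end{theorem}

\begin{theorem}\label{sharp}
If Theorem~\ref{main} holds with $6$ in place of $5$, then
$\mathrm{P}=\mathrm{NP}$.
\end{theorem}

We prove the two theorems together. An index $n=Qy+x$ will encode the pair
$(x,y)$. A slowly growing exponential will supply the term $by$, and a cosine
with period close to $Q$ will supply the term $ax^2$.

Let $B=\max(a,b,c)$ and $Q=KB^4$, where $K$ is a sufficiently large absolute
integer constant. The constants implicit in $O(\cdot)$ below do not depend on
$K$. Put $\theta_0=2\pi/Q$, and compute rationals $\mu$ and $t$ of polynomial
size with
\[
\left|\frac{2a\mu}{\theta_0^2}-1\right|\le\frac1Q,\qquad
\left|t-\tan\frac{\theta_0}2\right|\le\frac1{2Q^4}.
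\]
Then $1/(BQ^2)\le\mu\le40/Q^2$. The number $\lambda=(1+it)/(1-it)\in\Q(i)$
equals $e^{i\theta}$ with $|\theta-\theta_0|\le Q^{-4}$. Define
\[
R=1+\frac{\mu b}Q,\qquad
w_n=\frac{(1-\mu c)R^n-\cos n\theta}{\mu},\qquad
u_n=w_n^2-\frac14 .
\]

Expanding the square shows that $\uu$ is a rational LRS with characteristic
roots
\[
R^2,\quad R\lambda,\quad R\bar\lambda,\quad\lambda^2,\quad\bar\lambda^2,\quad1 .
\]
The constant $-\frac14$ does not raise the order, because $1$ is already a root
of $\langle w_n^2\rangle$. The only roots of unity in $\Q(i)$ are $\pm1$ and
$\pm i$, and $0<\theta<\pi/2$, so $\lambda$ is not a root of unity. Hence the
six roots are distinct and $\uu$ is non-degenerate. Its only dominant root is
$R^2$. The recurrence and the initial values are computable in polynomial time,
and the scaling of Section~\ref{lrs} yields an integer LRS with the same
properties.

Write $n=Qy+x$ with integers $-Q/2<x\le Q/2$ and $y\ge0$. We claim that
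\begin{equation}\label{claim}
u_n<0\iff n<(c+2)Q,\quad|x|<3c,\quad\text{and}\quad ax^2+by=c .
\end{equation}
Note that $u_n<0$ exactly when $|w_n|<\frac12$. If $n\ge(c+2)Q$, then
Bernoulli's inequality gives $R^n\ge1+\mu(c+2)$, and so
\[
w_n\ge2-\mu c(c+2)\ge1 .
\]
In particular, $\uu$ is ultimately positive.

Now let $n<(c+2)Q$. Then $n\mu b/Q=O(\mu B^2)$, whence
\[
(1-\mu c)R^n=1+\mu\Bigl(\frac{bn}Q-c\Bigr)+O(\mu^2B^4).
\]
Moreover $|\cos n\theta-\cos x\theta_0|\le nQ^{-4}=O(\mu B^2/Q)$. Therefore
\begin{equation}\label{wn}
w_n=\frac{bn}Q-c+\frac{1-\cos x\theta_0}\mu+O(B^4/Q).
\end{equation}

Suppose that $|x|\ge3c$. The inequality $1-\cos\psi\ge2\psi^2/\pi^2$, valid for
$|\psi|\le\pi$, gives
\[
\frac{1-\cos x\theta_0}\mu\ge\frac4{\pi^2}\cdot\frac{ax^2}{1+1/Q}
\ge\frac{x^2}3\ge3c^2 .
\]
For large $K$, \eqref{wn} then yields $w_n\ge3c^2-c-\frac14>1$.

Suppose that $|x|<3c$. Taylor's formula gives
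$(1-\cos x\theta_0)/\mu=ax^2+O(B^3/Q)$, and we have $bn/Q=by+O(B^2/Q)$. For
large $K$, \eqref{wn} then yields
\[
\bigl|w_n-(ax^2+by-c)\bigr|\le\tfrac14 .
\]
Since $ax^2+by-c$ is an integer, $|w_n|<\frac12$ holds precisely when this
integer is zero. This proves~\eqref{claim}.

If $u_n<0$, then $(|x|,y)$ solves~\eqref{MA}. Conversely, a solution $(x,y)$ in
non-negative integers has $x,y\le c$, so $u_{Qy+x}<0$ by~\eqref{claim}. Thus
$\uu$ is positive exactly when~\eqref{MA} has no solution, which proves
Theorem~\ref{hard}.

For Theorem~\ref{sharp}, observe that the right-hand side of~\eqref{claim} can
be checked in polynomial time for any given $n$. An algorithm that refutes
positivity or returns a test set would therefore decide~\eqref{MA} in polynomial
time.\qed

\section{Extensions and Future Work}\label{conclusion}

Theorem~\ref{hard} and~\cite{OW14b} together show that Positivity for simple LRS
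of order at most $k$, for each $k$ from $6$ to $9$, is coNP-hard and belongs to
$\mathrm{coNP}^{\PosSLP}$. Our hard instances have no negative term beyond the
explicit bound $(c+2)Q$, so the difficulty they exhibit is separate from the
Diophantine obstruction of~\cite{OW14a}. They also show that searching for a
negative term below a given bound is NP-hard at order $6$, whereas the
corresponding search for a zero term is in coRP at every fixed
order~\cite{BOW26}. Decidability for general LRS of order $6$ remains open.

The main question we leave is whether the oracle in Corollary~\ref{classes} can
be removed. Doing so would solve a sign problem at order $3$. Consider an integer
LRS $u_n=a\rho^n+c\gamma^n+\bar c\bar\gamma^n$, where $\rho$ is an integer and
$|\gamma|\le\rho$, and an index $m$ in binary. For an integer $K\ge|a|+2|c|$, the
sequence
\[
u_n+K(n-m)^2\rho^n
\]
has order $5$, and it is positive exactly when $u_m\ge0$. We know of no
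polynomial-time algorithm for this sign problem when $|\gamma|/\rho$ is
exponentially close to $1$ without being equal to it. The three summands of
$u_m$ can then be of comparable size, and Proposition~\ref{baker} does not
control their cancellation.

Finally, the constant $\varepsilon$ of Lemma~\ref{valley} comes from a
compactness argument. It is absolute, so the complexity bounds are unaffected,
but an implementation would need an explicit value.

\end{document}
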